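\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\len}{len}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\spin}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We prove two sharp results on the positions of the zeros in the
decomposition matrices of symmetric groups and related groups.

1. Any $p-1$ rows of the decomposition matrix of $S_n$ in characteristic
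$p$ contain a unitriangular submatrix of size $p-1$. In particular, in odd
characteristic a Specht module is determined by which simple modules occur
in it, without their multiplicities. The same holds for Hecke algebras. In
characteristic $2$ the composition factors of odd multiplicity determine
the labelling partition up to conjugation.

2. For odd $p$, any $(p-1)/2$ differently labelled rows of the
decomposition matrix of $A_n$, or of the spin decomposition matrix of
$S_n$ or $A_n$, contain a triangular submatrix of size $(p-1)/2$ with
non-zero diagonal.
\end{abstract}

\title[Triangular submatrices of decomposition matrices]
{Ladders and triangular submatrices of decomposition matrices of symmetric
groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Wildon proved in \cite{Wildon} that two different rows of the
decomposition matrix of a symmetric group are never equal in odd
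characteristic, and that in characteristic $2$ they are equal only when
the labelling partitions are conjugate. His argument works with the values
of Brauer characters, and so it uses the exact multiplicity of every
composition factor. This paper starts from the following question.

\begin{question}\label{Q}
Suppose that, in odd characteristic, the same simple modules occur in two
Specht modules, possibly with different multiplicities. Must the two
labelling partitions be equal?
\end{question}

We shall see that the answer is yes, and that in characteristic $p$ as
many as $p-1$ Specht modules can be told apart at once. The idea,
developed in \S 2, is to bend the ladders of James's regularisation
theorem so that they suit the given partitions. A different argument gives
the corresponding result for spin characters. We now state the theorems.

\subsection{Symmetric groups and Hecke algebras}
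Let $F$ be a field, let $q\in F$ be non-zero, and let
$\He_n=\He_{F,q}(S_n)$ be the Hecke algebra of $S_n$ (see \cite{Mathas}).
Let $\ell\ge2$ be least such that $1+q+\cdots+q^{\ell-1}=0$. We assume
that $\ell$ exists, since otherwise $\He_n$ is semisimple. If $q=1$ and
$F$ has prime characteristic $p$ then $\he_n=FS_n$ and $\ell=p$. We write
$S^\lambda$ for the Specht module labelled by the partition $\lambda$,
with the labelling of \cite{James}, and $[S^\lambda:D]$ for the
multiplicity of a simple module $D$ in $S^\lambda$. These numbers form the
row of the decomposition matrix labelled by $\lambda$. Our main theorem is
proved in \S 3.

\begin{theorem}\label{Thm:Main}
Any set of $k\le \ell-1$ partitions of $n$ can be ordered as
$\lambda^1,\ldots,\lambda^k$ so that there are simple $\He_n$-modules
$D_1,\ldots,D_k$ with
\[ [S^{\lambda^a}:D_a]=1 \quad\text{for all $a$},\qquad
   [S^{\lambda^a}:D_b]=0 \quad\text{whenever $a<b$.} \]
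\end{theorem}

Equivalently, a non-zero direct sum of fewer than $\ell$ differently
labelled Specht modules always has a composition factor of multiplicity
one. The case $k=2$ answers Question~\ref{Q}.

\begin{corollary}\label{Cor:Main}
If $\ell\ge3$ and $\lambda$, $\mu$ are different partitions of $n$ then
some simple module occurs exactly once in one of $S^\lambda$, $S^\mu$ and
does not occur in the other.
\end{corollary}

The corollary is false in characteristic $2$: the composition factors of
$S^{(3,2)}$ are $D^{(3,2)},D^{(5)}$ and those of $S^{(3,1,1)}$ are
$D^{(3,2)},D^{(5)},D^{(5)}$. In its place we have the following result,
where $\lambda'$ is the conjugate of $\lambda$.

\begin{theorem}\label{Thm:Two}
Let $\lambda$ and $\mu$ be partitions of $n$ with
$\mu\notin\{\lambda,\lambda'\}$. The rows labelled by $\lambda$ and $\mu$
in the decomposition matrix of $S_n$ in characteristic $2$ are linearly
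independent over every field. In particular their odd entries are not in
the same positions.
\end{theorem}

\noindent\emph{Remarks on Theorems \ref{Thm:Main} and \ref{Thm:Two}.}

\smallskip
(1) Corollary~\ref{Cor:Main} and Theorem~\ref{Thm:Two} imply Wildon's
theorem. They also imply its extension from equal to proportional rows,
noted by Fayers and McDowell in \cite[\S 1.1]{FM2}. We use neither result.

(2) The bound $\ell-1$ is best possible, and for $\ell\ge4$ this is so for
every $n\ge\ell$. For symmetric groups it cannot be raised even if the
rows are assumed to be linearly independent, or to lie in a block of large
weight. See \S\ref{Sec:Sharp}.

(3) The case $k=1$ is part of James's regularisation theorem
\cite{JamesII}. Our use of divided powers along ladders follows that work
and the algorithm of Lascoux, Leclerc and Thibon \cite{LLT}. Straight
ladders of other slopes have been studied by Millan Berdasco \cite{MB} and
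Fayers \cite{Fayers}. The new ingredient here is
Proposition~\ref{Prop:Ladders}, in which the slope changes at freely
chosen rows.

\subsection{Alternating groups and double covers}
Let $n\ge2$, let $\tS_n$ be a double cover of $S_n$ and let $\tA_n$ be the
preimage of $A_n$ in $\tS_n$. The \emph{label} of an irreducible character
of $A_n$ is the set $\{\lambda,\lambda'\}$ such that it occurs in the
restriction of the character $\chi^\lambda$ of $S_n$. The \emph{label} of
an irreducible spin character of $\tS_n$ or $\tA_n$ is the strict
partition of $n$ attached to it by Schur (see \cite{HH}). In every case a
label belongs either to one character, or to a pair of conjugate or
associate characters.

\begin{theorem}\label{Thm:Cover}
Let $p$ be an odd prime and let $k\le(p-1)/2$. Take $k$ irreducible
characters of $A_n$, or $k$ irreducible spin characters of $\tS_n$ or of
$\tA_n$, with different labels. They can be ordered as
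$\chi_1,\ldots,\chi_k$ so that there are irreducible $p$-modular Brauer
characters $\phi_1,\ldots,\phi_k$ for which the decomposition numbers
satisfy
\[ d_{\chi_a\phi_a}\ne0 \quad\text{for all $a$},\qquad
   d_{\chi_a\phi_b}=0 \quad\text{whenever $a<b$.} \]
For $A_n$ one may take $d_{\chi_a\phi_a}=1$.
\end{theorem}

We prove this for $A_n$ in \S\ref{Sec:Alt} and for the double covers in
\S 4.

\medskip
\noindent\emph{Remarks on Theorem \ref{Thm:Cover}.}

\smallskip
(1) For $p\ge5$, McDowell \cite{McDowell} showed that differently labelled
rows of these matrices are unequal; they are also not proportional
\cite{FM2,FM3}. The case $k=2$ shows that they do not even have their
zeros in the same positions. For $p=3$, where the theorem allows only
$k=1$, differently labelled rows can be equal \cite{McDowell,FM3}.

(2) The bound $(p-1)/2$ cannot be increased in general. By Brauer's theory
of blocks of defect one, $A_p$ has just one block of positive defect,
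$\tA_p$ has just one spin block of positive defect, and each of these has
$(p-1)/2$ simple modules. Each contains $(p+1)/2$ differently labelled
characters, given by the partitions $(p-j,1^j)$, respectively $(p-j,j)$,
for $0\le j\le(p-1)/2$.

\section{Results on ladders}

Throughout this section $\ell\ge2$ is fixed. We identify a partition
$\lambda$ with its set of nodes $\{(r,c)\in\N^2: c\le\lambda_r\}$, putting
$\lambda_r=0$ for large $r$. The node $(r,c)$ lies in row $r$ and has
\emph{residue} $c-r$ modulo $\ell$. A node of residue $i$ is an
\emph{$i$-node}. Adjacent nodes have different residues. Hence if
$\nu\subseteq\xi$ are partitions and $\xi\setminus\nu$ consists of
$i$-nodes, then each of these nodes is addable to $\nu$ and removable from
$\xi$.

\subsection{Ladder systems}
A \emph{ladder system} is an infinite strictly increasing sequence of
partitions $\varnothing=\kappa^0\subset\kappa^1\subset\cdots$ in which
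$\kappa^t$ is obtained from $\kappa^{t-1}$ by adding \emph{all} its
addable nodes of some residue $i_t$. Its \emph{ladders} are the sets
$L_t=\kappa^t\setminus\kappa^{t-1}$. (The $\kappa^t$ are $\ell$-cores.
Finite chains of this kind are the tableaux on cores of Lapointe and Morse
\cite{LM}.)

Every node lies in a ladder. Indeed, every residue occurs infinitely often
among the $i_t$, since otherwise the first row and first column of
$\kappa^t$ would be bounded. A minimal node lying in no ladder would be
addable to $\kappa^t$ for all large $t$, and so would be added.

Fix a ladder system and $n\in\N$, and choose $T$ so that $\kappa^T$
contains every partition of $n$. For partitions $\lambda,\mu$ of $n$, let
$N(\lambda,\mu)$ be the number of chains of partitions
\[ \varnothing=\nu^0\subseteq\nu^1\subseteq\cdots\subseteq\nu^T=\mu \]
such that, for each $t$, the set $\nu^t\setminus\nu^{t-1}$ consists of
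$|\lambda\cap L_t|$ nodes of residue~$i_t$.

\begin{lemma}\label{Lemma:Count}
We have $N(\lambda,\lambda)=1$. If $N(\lambda,\mu)\ne0$ then
$|\mu\cap\kappa^t|\ge|\lambda\cap\kappa^t|$ for all $t\le T$.
\end{lemma}

\begin{proof}
Take a chain counted by $N(\lambda,\mu)$ and suppose that
$\nu^{t-1}\subseteq\kappa^{t-1}$. A node of $\nu^t\setminus\nu^{t-1}$ is
an addable $i_t$-node of $\nu^{t-1}$, so it either lies in $\kappa^{t-1}$
or is an addable $i_t$-node of $\kappa^{t-1}$. By induction,
$\nu^t\subseteq\mu\cap\kappa^t$ for all $t$. As
$|\nu^t|=|\lambda\cap\kappa^t|$, this gives the inequality. When
$\mu=\lambda$ it forces $\nu^t=\lambda\cap\kappa^t$, and these partitions
do form a chain of the required kind.
\end{proof}

\subsection{Ladders that begin in prescribed rows}
A ladder has at most one node in each row. Its \emph{top} is the node with
least row number. In James's ladders every node in the first $\ell-1$ rows
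is a top. We show that all but the first of these rows may be placed
arbitrarily.

\begin{proposition}\label{Prop:Ladders}
Let $R=\{r_1<\cdots<r_{\ell-1}\}\subset\N$, where $r_1=1$. There is a
ladder system in which each node $(r,c)$ with $r\in R$ is the top of its
ladder.
\end{proposition}

\begin{figure}[h]
\[ \begin{matrix}
\mathbf{1}&\mathbf{2}&\mathbf{3}&\mathbf{5}&\mathbf{7}&\mathbf{9}\\
3&5&7&9&11&13\\
\mathbf{4}&\mathbf{6}&\mathbf{8}&\mathbf{10}&\mathbf{12}&\mathbf{14}\\
5&7&9&11&13&15\\
6&8&10&12&14&16
\end{matrix} \]
\caption{The ladders for $\ell=3$ and $R=\{1,3\}$. The nodes of $L_t$ are
marked $t$.}
\end{figure}

\begin{proof}
We represent a partition $\kappa$ by its set of \emph{beads}
$B=\{\kappa_r-r:r\in\N\}$; the $r$th largest bead is the bead of row $r$.
Adding an $i$-node in row $r$ moves this bead from $x$ to $x+1\notin B$,
where $x+1\equiv i \bmod \ell$. All our partitions will have bead sets
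\[ B=\{b_a-m\ell : 1\le a\le\ell,\ m\ge0\}, \]
where $b_1,\ldots,b_\ell$ are distinct modulo $\ell$. We begin with
$b_a=-a$, which gives the empty partition.

Suppose that $b_c\equiv b_a+1 \bmod \ell$ and $b_c<b_a$. Adding all
addable nodes of residue $b_a+1$ advances exactly the beads $x\equiv b_a$
with $b_c\le x\le b_a$. The effect is to replace $(b_a,b_c)$ with
$(b_a+1,b_c-1)$. We call this the \emph{move} $(a,c)$. The largest bead
that it advances is $b_a$, and it does not advance $b_d$ for any $d\ne a$.

We make moves in stages $s=1,2,\ldots$. Let $j$ be the number of elements
of $R$ less than $s$. At the start of stage $s$ the following will hold,
as they clearly do when $s=1$:
\begin{enumerate}
\item[(a)] for $a\le j$, the bead of row $r_a$ is $b_a$;
\item[(b)] $(b_{j+1},b_{j+2},\ldots,b_\ell)=
(-s,-s-1,\ldots,-s-(\ell-j-1))$.
\end{enumerate}
By (a), $b_a\ge-r_a>-s$ for $a\le j$. With (b), this shows that $B$
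contains every integer not exceeding $-s$. Therefore row $s$ is empty and
its bead is $-s=b_{j+1}$.

If $s\in R$ then $s=r_{j+1}$ and we make no move. By the last observation,
(a) and (b) hold with $s+1$ and $j+1$ in place of $s$ and $j$.

If $s\notin R$ then $1\le j\le\ell-1$. The $\ell-j+1$ consecutive integers
$b_\ell-1,b_\ell,\ldots,b_{j+1}$ are distinct modulo $\ell$, so
$b_\ell-1\equiv b_a$ for some $a\le j$. We may therefore make the moves
\[ (a,\ell),\ (a,\ell-1),\ \ldots,\ (a,j+1) \]
in turn. Each preserves (a), and together they reduce each of
$b_{j+1},\ldots,b_\ell$ by $1$. So (a) and (b) hold at the start of stage
$s+1$.

Infinitely many moves are made, and they define a ladder system. Row $r_a$
is empty until stage $r_a$. From then on its bead is $b_a$, so it gains a
node only in a move $(a,c)$. Since $b_a$ is the largest bead advanced in
this move, the node is the top of its ladder.
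\end{proof}

\subsection{Separating partitions}
For different partitions $\lambda,\mu$ of $n$, let $r(\lambda,\mu)$ be the
greatest $r$ such that $\lambda_r\ne\mu_r$. For a set $X$ of partitions of
$n$, let
\[ R(X)=\{r(\lambda,\mu):\lambda,\mu\in X,\ \lambda\ne\mu\}. \]

\begin{lemma}\label{Lemma:Rows}
If $X$ is non-empty then $|R(X)|\le|X|-1$.
\end{lemma}

\begin{proof}
We may assume that $|X|\ge2$. Let $r=\max R(X)$ and divide $X$ into
classes $X_1,\ldots,X_m$ according to the length of row $r$. Then $m\ge2$
and $R(X)=\{r\}\cup R(X_1)\cup\cdots\cup R(X_m)$. By induction
$|R(X)|\le1+|X|-m$.
\end{proof}

\begin{corollary}\label{Cor:Separate}
If $|R(X)|\le\ell-2$ then there is a ladder system for which the sequences
$(|\lambda\cap L_t|)_{t\ge1}$, for $\lambda\in X$, are all different.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{Prop:Ladders} to a set $R$ containing
$\{1\}\cup R(X)$. Let $\lambda,\mu\in X$ be different, let
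$r=r(\lambda,\mu)$, and suppose that $\lambda_r>\mu_r$. The node
$(r,\lambda_r)$ is the top of a ladder $L_t$. The other nodes of $L_t$ lie
in rows where $\lambda$ and $\mu$ agree, so
$|\lambda\cap L_t|=|\mu\cap L_t|+1$.
\end{proof}

\section{Applications to decomposition matrices}

\subsection{Proof of Theorem \ref{Thm:Main}}
We prove the conclusion for any set $X$ of partitions of $n$, however
large, such that $|R(X)|\le\ell-2$. By Lemma~\ref{Lemma:Rows} this
includes all sets of size at most $\ell-1$.

Every field is a splitting field for $\He_n$, so we may take $F$ to be
algebraically closed. We need two standard facts about the exact
$i$-restriction functor $e_i$ from $\He_m$-modules to $\He_{m-1}$-modules.
The first is the branching rule: in the Grothendieck group, $[e_iS^\mu]$
is the sum of the $[S^\nu]$ over all $\nu$ obtained by removing an
$i$-node from $\mu$ (see \cite[\S 6.1]{Mathas}). The second is that
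$e_i^a$ is a direct sum of $a!$ copies of an exact functor $e_i^{(a)}$
(see \cite[\S 4.1 and \S\S 7.1--7.2]{CR}). It follows that
$[e_i^{(a)}S^\mu]$ is the sum of the $[S^\nu]$ over all $\nu$ obtained by
removing $a$ nodes of residue $i$ from $\mu$.

Take the ladder system given by Corollary~\ref{Cor:Separate}. For
$\lambda\in X$ put $a_t=|\lambda\cap L_t|$ and define
\[ \Phi_\lambda(M)=\dim e_{i_1}^{(a_1)}e_{i_2}^{(a_2)}\cdots
   e_{i_T}^{(a_T)}M \]
for each finite-dimensional $\He_n$-module $M$. Then
\begin{equation}\label{eq:Phi}
N(\lambda,\mu)=\Phi_\lambda(S^\mu)=\sum_D[S^\mu:D]\,\Phi_\lambda(D),
\end{equation}
where the sum is over the simple modules and all factors are non-negative
integers. Since $N(\lambda,\lambda)=1$, there is a simple module
$D_\lambda$ with $[S^\lambda:D_\lambda]=\Phi_\lambda(D_\lambda)=1$.

Put $\sigma(\lambda)=\sum_{t\le T}|\lambda\cap\kappa^t|$. Suppose that
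$\mu\in X$, $\mu\ne\lambda$ and $[S^\mu:D_\lambda]\ne0$. By \eqref{eq:Phi}
and Lemma~\ref{Lemma:Count}, $|\mu\cap\kappa^t|\ge|\lambda\cap\kappa^t|$
for all $t\le T$. By the choice of ladder system, one of these
inequalities is strict, and so $\sigma(\mu)>\sigma(\lambda)$. We may
therefore order $X$ so that $\sigma$ is weakly increasing and take
$D_a=D_{\lambda^a}$.\hfill$\Box$

\subsection{Sharpness}\label{Sec:Sharp}
A block of $\He_n$ of weight $1$ has $\ell$ Specht modules and only
$\ell-1$ simple modules, so Theorem~\ref{Thm:Main} fails for $k=\ell$
whenever there is an $\ell$-core of size $n-\ell$. This happens for
infinitely many $n$. If $\ell\ge4$ it happens for all $n\ge\ell$, since
there is then an $\ell$-core of every size \cite{GO}.

One might hope that linear dependence is the only obstruction when
$k=\ell$. In characteristic $2$ the partitions $(3,2)$ and $(3,1,1)$ show
that it is not. The next result does the same for every odd prime, in
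blocks of arbitrarily large weight.

\begin{proposition}\label{Prop:Sharp}
Let $p$ be an odd prime, and let $n>p^2$ with $n\equiv p-1\bmod p^2$. For
$0\le j<p$ let $\mu^j=(n-p,p-j,1^j)$. The $p$ rows labelled by the $\mu^j$
in the decomposition matrix of $S_n$ in characteristic $p$ are linearly
independent, but $\bigoplus_jS^{\mu^j}$ has no composition factor of
multiplicity one.
\end{proposition}

\begin{proof}
The partitions obtained by adding a rim $p$-hook to $(n-p)$ are $(n)$ and
the $\mu^j$. By the Murnaghan--Nakayama rule,
$\chi^{(n)}+\sum_j(-1)^j\chi^{\mu^j}$ vanishes on permutations with no
$p$-cycle. Hence
\[ [S^{(n)}]+\sum_j(-1)^j[S^{\mu^j}]=0. \]
So our rows span the same space as the rows labelled by the $p$ different
$p$-regular partitions $(n),\mu^0,\ldots,\mu^{p-2}$, and these are
independent by \cite[Corollary 12.3]{James}. The relation also gives
\[ \sum_j[S^{\mu^j}]=[S^{(n)}]+2\sum_{j\text{ even}}[S^{\mu^j}]. \]
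Thus every non-trivial simple module has even multiplicity. By
\cite[Theorem 24.15]{James}, the trivial module occurs in $S^{(n-m,m)}$ if
$n+1$ has more digits in base $p$ than $m$ and each non-zero digit of $m$
equals the corresponding digit of $n+1$. This applies to $S^{\mu^0}$, with
$m=p$. So the trivial module has multiplicity at least $3$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Two}}
Let $\Lambda_K$ be the ring of symmetric functions with coefficients in
$K$, with Schur functions $s_\alpha$, power sums $p_k$, and involution
$\omega:s_\alpha\mapsto s_{\alpha'}$ (see \cite[Chapter I]{Macdonald}). If
$K$ is a field then $\Lambda_K$ is a polynomial ring, and so has unique
factorisation. In characteristic zero the next lemma goes back to Farahat
\cite{Farahat}.

\begin{lemma}\label{Lemma:Schur}
If $K$ is a field and $\alpha\ne\varnothing$ then $s_\alpha$ is
irreducible in $\Lambda_K$.
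\end{lemma}

\begin{proof}
For homogeneous $f\ne0$, let $\lead f$ be the lexicographically greatest
partition in the Schur expansion of $f$, and let $\len f$ be the greatest
number of parts of a partition in this expansion. Since $\lead f$ is the
exponent of the leading monomial of $f$, we have
$\lead fg=\lead f+\lead g$. Since $\len f$ is the first part of
$\lead\omega f$, we also have $\len fg=\len f+\len g$. Suppose that
$s_\alpha=fg$. Then one of $\lead f$ and $\lead g$, say the first, has as
many parts as $\alpha$. Hence $\len g=0$ and $g$ is constant.
\end{proof}

Every row contains an entry $1$, by Theorem~\ref{Thm:Main}, so rows from
different blocks are independent over every field. We may therefore assume
that $\lambda$ and $\mu$ have the same $2$-core $\kappa$.

Display partitions on a two-runner abacus with a large fixed even number
of beads (see \cite[\S 2.7]{JK}). Let $\epsilon_\nu=(-1)^m$, where $m$ is
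the number of pairs of beads $x<y$ of $\nu$ with $x$ even and $y$ odd.
Define a linear map $\Psi$ on symmetric functions of degree at most $n$ by
$\Psi(s_\nu)=\epsilon_\nu\,s_\alpha\otimes s_\beta$ if $\nu$ has $2$-core
$\kappa$ and $2$-quotient $(\alpha,\beta)$, and $\Psi(s_\nu)=0$ if $\nu$
has another $2$-core. By the Murnaghan--Nakayama rule, $p_{2k}s_\nu$ is a
sum over the ways to move a bead $k$ places along its runner, with a sign
$-1$ for each bead passed. The beads passed on the other runner account
exactly for the change in $\epsilon$. This gives the familiar identity
\[ \Psi(p_{2k}s_\nu)=(p_k\otimes1+1\otimes p_k)\Psi(s_\nu). \]
Let $\Theta$ be $\Psi$ followed by the ring homomorphism
$s_\alpha\otimes s_\beta\mapsto(-1)^{|\beta|}s_\alpha s_{\beta'}$, which
kills $p_k\otimes1+1\otimes p_k$. Then $\Theta(p_{2k}s_\nu)=0$.

A relation $\sum c_\nu[S^\nu]=0$ holds if and only if
$\sum c_\nu\chi^\nu$ vanishes on elements of odd order, that is, if and
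only if $\sum c_\nu s_\nu$ lies in the ideal of $\Lambda_\Q$ generated by
$p_2,p_4,\ldots$. The classes $[S^\nu]$ span the Grothendieck group over
$\Z$. Therefore $[S^\nu]\mapsto\Theta(s_\nu)$ defines a homomorphism from
this group to $\Lambda_\Z$.

Let $\lambda$ and $\mu$ have $2$-quotients $(\alpha,\beta)$ and
$(\gamma,\delta)$. If their rows are dependent over a field $K$ then
$s_\alpha s_{\beta'}$ and $s_\gamma s_{\delta'}$ are proportional in
$\Lambda_K$. By Lemma~\ref{Lemma:Schur}, $(\gamma,\delta)$ is either
$(\alpha,\beta)$ or $(\beta',\alpha')$. The latter is the $2$-quotient of
$\lambda'$, and $\kappa'=\kappa$, so
$\mu\in\{\lambda,\lambda'\}$.\hfill$\Box$

\subsection{Alternating groups}\label{Sec:Alt}
We now prove Theorem~\ref{Thm:Cover} for $A_n$. Let $\chi$ be the sum of
the $k$ given characters and let $X$ be the union of their labels. Then
$|X|\le p-1$ and $\chi$ induces to $\sum_{\lambda\in X}\chi^\lambda$. By
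Theorem~\ref{Thm:Main}, some irreducible Brauer character $\psi$ of $S_n$
occurs exactly once in the reduction of this sum. Choose an irreducible
constituent $\phi_k$ of the reduction of $\chi$ whose induction to $S_n$
contains $\psi$. Then $\phi_k$ occurs exactly once in the reduction of
$\chi$. We let $\chi_k$ be the given character in which it occurs, and
apply induction to the other $k-1$ characters.

\section{Spin characters}

In this section $p=2h+1$. Theorem~\ref{Thm:Cover} is trivial when $h=1$,
so we assume that $h\ge2$. For a strict partition $\lambda$ of $n$, let
$\spin\lambda$ be the sum of the one or two irreducible spin characters of
$\tS_n$ labelled by $\lambda$. By a \emph{constituent} of a character we
now mean an irreducible constituent of its reduction modulo $p$. Call a
non-empty set $X$ of strict partitions of the same size \emph{bad} if no
irreducible Brauer character is a constituent of $\spin\lambda$ for
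exactly one $\lambda\in X$.

\begin{proposition}\label{Prop:Spin}
Every bad set has more than $h$ members.
\end{proposition}

This implies the rest of Theorem~\ref{Thm:Cover}. Let $X$ be the set of
labels of the given characters, let $\phi$ be a constituent of
$\spin\lambda$ for just one $\lambda\in X$, and let $\chi_k$ be the given
character labelled by $\lambda$. For $\tS_n$, one of $\phi$ and
$\phi\cdot\sgn$ is a constituent of $\chi_k$, and neither is a constituent
of any other given character. For $\tA_n$, a character labelled by $\mu$
induces to $\spin\mu$. So $\chi_k$ has a constituent whose induction
contains $\phi$, and this is not a constituent of any other given
character. In both cases the theorem follows by induction on $k$.

To prove the proposition we move a minimal bad set around by an affine
Weyl group, until it meets a wall at which it can be made smaller. The
moves that change nothing are analogues of those of Scopes \cite{Scopes};
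for the related description of Scopes classes of blocks by chambers, see
Webster \cite{Webster}.

\subsection{Adding and removing nodes}
Residues now have their spin meaning: a node in column $c$ has residue
$i\in\{0,\ldots,h\}$ if $c\equiv i+1$ or $c\equiv-i \bmod p$. A node is
addable or removable if adding or removing it leaves a strict partition.

Spin characters whose labels have different $p$-bar cores lie in different
blocks \cite{Humphreys}, and two strict partitions of $n$ have the same
$p$-bar core if and only if they have the same multiset of residues
\cite[Theorem 5]{MY}. Inducing and then projecting onto a sum of blocks
therefore defines operators $f_i$ that commute with reduction modulo $p$,
and take Brauer characters to Brauer characters or to zero. By the
branching rule \cite[Chapter 10]{HH}, $f_i\spin\lambda$ is a combination,
with strictly positive coefficients, of the $\spin\nu$ for which $\nu$ is
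obtained by adding an $i$-node to $\lambda$. Restriction gives operators
that remove $i$-nodes in the same way.

We encode a strict partition $\lambda$ by the odd function
$\beta_\lambda:\Z\to\{-1,0,1\}$ whose value at $x>0$ is $1$ if $x$ is a
part of $\lambda$, and $-1$ otherwise. (This is a form of the abacus of
Yates used in \cite{FM3}.) For $1\le i\le h$, an \emph{$i$-segment} is a
pair $\{x,x+1\}\subset\Z$ with $x\equiv i$ or $x\equiv-i-1 \bmod p$. A
\emph{$0$-segment} is a triple $\{jp-1,jp,jp+1\}$. For each $i$, the
$i$-segments are disjoint and are permuted by negation.

Adding a node in column $c\ge2$ changes
$(\beta_\lambda(c-1),\beta_\lambda(c))$ from $(1,-1)$ to $(-1,1)$, and
adding a node in column $1$ changes $\beta_\lambda(1)$ from $-1$ to $1$.
As $\beta_\lambda$ is odd, $\lambda$ has an addable $i$-node if and only
if $\beta_\lambda(x)>\beta_\lambda(x+1)$ for some integer $x\equiv i$.
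Removable $i$-nodes correspond to the opposite inequality.

Adding $i$-nodes for as long as possible sorts the values of
$\beta_\lambda$ into increasing order on each $i$-segment; we call the
resulting partition $\lambda^{+i}$. Removing $i$-nodes for as long as
possible sorts them into decreasing order and gives $\lambda^{-i}$. For a
set $X$ of strict partitions of $n$, let $X^{+i}$ consist of those
$\lambda^{+i}$, for $\lambda\in X$, that have the greatest size. Let
$X^{-i}$ consist of those $\lambda^{-i}$ that have the least size.
Extremal induction and restriction of this kind are applied to
proportional pairs in \cite{FM2,FM3}.

\begin{lemma}\label{Lemma:Transfer}
If $X$ is bad and $\lambda\mapsto\lambda^{+i}$ is injective on $X$ then
$X^{+i}$ is bad. The same holds with $-i$ in place of $+i$.
\end{lemma}

\begin{proof}
Let the members of $X^{+i}$ have size $n+m$. For $\mu\in X$, the character
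$f_i^m\spin\mu$ is a positive multiple of $\spin{\mu^{+i}}$ if
$\mu^{+i}\in X^{+i}$, and is zero otherwise. Let $\psi$ be a constituent
of $\spin{\lambda^{+i}}$, where $\lambda\in X$ and
$\lambda^{+i}\in X^{+i}$. Then $\psi$ occurs in $f_i^m\phi$ for some
constituent $\phi$ of $\spin\lambda$. As $X$ is bad, $\phi$ is a
constituent of $\spin\mu$ for another $\mu\in X$. So $\mu^{+i}\in X^{+i}$
and $\psi$ is a constituent of $\spin{\mu^{+i}}$, where
$\mu^{+i}\ne\lambda^{+i}$. The proof for restriction is the same.
\end{proof}

Our induction uses the following substitute for the $p$-bar weight:
\[ W(\lambda)=\sum_{\substack{x<y\\ x\equiv y \bmod p}}
   \max\bigl(\beta_\lambda(y)-\beta_\lambda(x),0\bigr). \]
Only finitely many terms are non-zero, and $W(\lambda)=0$ if and only if
$\lambda$ is a $p$-bar core.

\begin{lemma}\label{Lemma:Weight}
We have $W(\lambda^{\pm i})\le W(\lambda)$. The inequality is strict if
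$\lambda$ has both an addable and a removable $i$-node.
\end{lemma}

\begin{proof}
Group the terms that can change according to pairs of $i$-segments $I$ and
$I+mp$, where $m>0$. If $\beta_\lambda$ takes the sequences of values $u$
and $v$ on these segments then their contribution is
\[ \sum_j\max(v_j-u_j,0)\ \ge\ \max\Bigl(\sum_jv_j-\sum_ju_j,\,0\Bigr), \]
with equality if and only if $u$ and $v$ are comparable entry by entry.
Sorting does not change the right-hand side, and after sorting any two of
the sequences are comparable. This proves the inequality.

Suppose that $\lambda$ has both kinds of node. We need an incomparable
pair. If $i\ne0$ then both $(1,-1)$ and $(-1,1)$ occur on translates of
$\{i,i+1\}$ by multiples of $p$. If $i=0$ then the sequence on
$\{-1,0,1\}$ is $\pm(1,0,-1)$. Any sequence in $\{\pm1\}^3$ comparable
with it is weakly monotone in the same direction, and by hypothesis some
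$0$-segment carries a sequence that is not.
\end{proof}

\subsection{A hyperplane arrangement}
Let $\rho_i$ be the permutation of $\Z$ that reverses every $i$-segment
and fixes all other integers. The group $\mathcal{W}$ generated by
$\rho_0,\ldots,\rho_h$ consists of the permutations $w$ with
$w(-x)=-w(x)$ and $w(x+p)=w(x)+p$. It is the affine Weyl group of type
$\widetilde C_h$ (see \cite[\S 8.4]{BB}). It acts on strict partitions by
$\beta_{w\lambda}=\beta_\lambda\circ w^{-1}$. If $\lambda$ has no
removable $i$-node then $\rho_i\lambda=\lambda^{+i}$, and if it has no
addable $i$-node then $\rho_i\lambda=\lambda^{-i}$.

Take coordinates $x_1,\ldots,x_h$ on $\R^h$, and put $x_0=0$ and
$x_{-a}=-x_a$. The reflecting hyperplanes of type $\widetilde C_h$ are
\[ H(a,b,m)=\{x\in\R^h : x_b-x_a=m\}, \]
where $-h\le a,b\le h$, $b\notin\{0,a\}$, $m\in\Z$, and $m$ is odd if
$a=-b$. The components of their complement are the \emph{alcoves}; one of
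them is $0<x_1<\cdots<x_h<\frac12$. Each alcove contains the point
$(w(1),\ldots,w(h))/p$ for exactly one $w\in\mathcal{W}$, and we call it
the alcove of $w$. Its neighbours are the alcoves of
$\rho_0w,\ldots,\rho_hw$. The wall between the alcoves of $w$ and
$\rho_iw$ lies in $H(a,b,m)$, where
\begin{equation}\label{eq:wall}
w(a)\equiv i \bmod p,\qquad w(b)=w(a)+1+mp.
\end{equation}

For $-h\le a\le h$, define \emph{runner $a$} of $\lambda$ to be the
function $u_a^\lambda(j)=\beta_\lambda(a+jp)$ on $\Z$. It is $1$ for
$j\ll0$ and $-1$ for $j\gg0$, and
$u^\lambda_{-a}(j)=-u^\lambda_a(-j)$. Fix a non-empty set $X$ of strict
partitions of $n$. We say that the triple $(a,b,m)$ is \emph{rising} if
\[ u_a^\lambda(j+m)\le u_b^\lambda(j)
   \quad\text{for all $\lambda\in X$ and $j\in\Z$,} \]
and \emph{falling} if the opposite weak inequality always holds. If it is
neither, we say that $H(a,b,m)$ is \emph{mixed}. This depends only on the
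hyperplane, since another triple naming the same hyperplane gives the same
two conditions, possibly interchanged. For $m\gg0$ the triple is rising
and not falling, and for $m\ll0$ it is falling, so only finitely many
hyperplanes are mixed.

In the situation of \eqref{eq:wall}, the values of $\beta_{w\lambda}$ on
the pairs $(x,x+1)$ with $x\equiv i$ are the pairs
$(u_a^\lambda(j+m),u_b^\lambda(j))$. Hence this hyperplane is mixed if and
only if some member of $wX$ has an addable $i$-node and some member has a
removable $i$-node.

Suppose that $\lambda$ and $\mu$ differ on runner $b\ne0$. Let $j_0$ and
$j_1$ be the least and greatest points in the support of
$u_b^\lambda-u_b^\mu$. We call $-(j_0+j_1)/2$ the \emph{centre} of this
difference. The centre on runner $-b$ is the negative of the centre on
runner $b$.

\begin{lemma}\label{Lemma:Centre}
Suppose that $\lambda,\mu\in X$ agree on runner $0$ and differ on runner
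$b$, with centre $c$. Then at least one of the hyperplanes
$x_b=\lfloor c\rfloor$ and $x_b=\lceil c\rceil$ is mixed.
\end{lemma}

\begin{proof}
Suppose not. Put $m=\lfloor c\rfloor$ and $m'=\lceil c\rceil$, and write
$u_0$ for the common runner $0$. At each of $j_0$ and $j_1$, one of
$u_b^\lambda,u_b^\mu$ takes the value $1$ and the other $-1$. So
$u_0(j_0+m)$ is $-1$ if $(0,b,m)$ is rising and $1$ if it is falling, and
likewise for $u_0(j_1+m')$ and $(0,b,m')$. But $u_0$ is odd and
$j_0+m=-(j_1+m')$. Hence the two triples are not both rising and not both
falling. In particular $m'=m+1$.

Let $u_b$ be either of $u_b^\lambda,u_b^\mu$. If $(0,b,m)$ is rising and
$(0,b,m+1)$ is falling then $u_b(j)\le u_0(j+m+1)\le u_b(j+1)$ for all
$j$, which is impossible. So
\[ u_b(j+1)\le u_0(j+m+1)\le u_b(j)\quad\text{for all $j$.} \]
Thus $u_b$ is weakly decreasing and, since $u_0(0)=0$, it changes sign
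between $-m-1$ and $-m$. This gives $u_b^\lambda=u_b^\mu$, a
contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:Spin}}
Suppose that there is a bad set with at most $h$ members. Among all such
sets, for all $n$, call $X$ \emph{minimal} if
$\sum_{\lambda\in X}(1+W(\lambda))$ is least. Fix a minimal $X$. Let $U$
be the component of the complement of its mixed hyperplanes that contains
the alcove of the identity. It is an open convex polyhedron with finitely
many facets.

\smallskip
\emph{Step 1: each facet of $U$ identifies two members of $X$.}
Suppose that $wX$ is a minimal bad set and that the wall between $w$ and
$\rho_iw$ is not mixed. Then $\rho_i$ acts on $wX$ either as
$\lambda\mapsto\lambda^{+i}$ or as $\lambda\mapsto\lambda^{-i}$. By
Lemmas~\ref{Lemma:Transfer} and~\ref{Lemma:Weight}, a subset of
$\rho_iwX$ is bad and no value of $W$ has increased. By minimality this
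subset is the whole of $\rho_iwX$, and it is minimal. As $U$ is convex, it
follows that $wX$ is a minimal bad set whenever the alcove of $w$ lies in
$U$.

Each facet $E$ of $U$ contains the wall between such an alcove, of $w$
say, and the alcove of some $\rho_iw$. This wall is mixed. So either some
member of $wX$ has both an addable and a removable $i$-node, or some
member has an addable $i$-node while another has none. In the first case a
value of $W$ strictly decreases under $\lambda\mapsto\lambda^{+i}$. In the
second case $(wX)^{+i}$ has fewer members than $X$. Hence $(wX)^{+i}$ is
not bad, and by Lemma~\ref{Lemma:Transfer} there are different
$\lambda,\mu\in X$ with $(w\lambda)^{+i}=(w\mu)^{+i}$.

Choose such a pair for each $E$ and put
$\delta^E_a=u_a^\lambda-u_a^\mu$. The function
$\beta_{w\lambda}-\beta_{w\mu}$ vanishes outside the $i$-segments and has
sum zero on each of them. With $a,b,m$ as in \eqref{eq:wall}, there are
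two cases.
\begin{enumerate}
\item[(i)] If $i=0$ or $i=h$ then the equation of $E$ involves only
$x_{|b|}$. Here $\delta^E_b\ne0$, and $\delta^E_d=0$ for
$d\notin\{0,\pm b\}$.
\item[(ii)] If $0<i<h$ then the equation $x_b-x_a=m$ of $E$ involves two
coordinates. Here $\delta^E_d\ne0$ exactly when $d\in\{\pm a,\pm b\}$, and
$\delta^E_a(j+m)=-\delta^E_b(j)$ for all $j$. So the centres $c_a$ and
$c_b$ of $\delta^E_a$ and $\delta^E_b$ satisfy $c_b-c_a=m$.
\end{enumerate}
Lemma~\ref{Lemma:Centre} applies to both runners in case (ii).

\smallskip
\emph{Step 2: a graph.}
Form a multigraph on $\{1,\ldots,h\}$ with an edge joining $|a|$ and $|b|$
for each facet of type (ii). Attach each facet of type (i) to the vertex
$|b|$. The vectors $\delta^E=(\delta^E_1,\ldots,\delta^E_h)$ are
differences between the at most $h$ vectors
$(u_1^\lambda,\ldots,u_h^\lambda)$ for $\lambda\in X$, so they span a real
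space of dimension less than $h$. Vectors from different components of the
graph are supported on different runners. Hence there is a component $A$
whose facets give vectors spanning a space of dimension less than $|A|$.

No facet of type (i) is attached to $A$. For otherwise its vector,
together with those of a spanning tree of $A$, would give $|A|$
independent vectors, as one sees by repeatedly removing a leaf other than
the vertex of attachment.

Write $U=U_A\times U'$, where $U_A\subseteq\R^A$ is defined by the facets
that are edges of $A$. Suppose that $A=\{b\}$. Then $U_A=\R$, so no mixed
hyperplane involves $x_b$. For each $a\in\{0,\ldots,h\}\setminus\{b\}$
there is then an $m$ such that $(a,b,m)$ is falling and $(a,b,m+1)$ is
rising, that is,
\[ u_a^\lambda(j+m+1)\le u_b^\lambda(j)\le u_a^\lambda(j+m)
   \quad\text{for all $\lambda\in X$ and $j\in\Z$.} \]
So all runners of all members of $X$ are weakly decreasing. The members of
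$X$ are therefore $p$-bar cores, and their characters lie in different
blocks. This is impossible because $X$ is bad.

Hence $|A|\ge2$ and every $a\in A$ lies on an edge. By
Lemma~\ref{Lemma:Centre}, each coordinate on $U_A$ is bounded on at least
one side. So the closure $\overline U_A$ contains no line. It follows that
it has an extreme point, and that any finite supremum or infimum of a
coordinate on it is attained at an extreme point.

\smallskip
\emph{Step 3: cycles.}
Let $Z$ be a cycle in $A$; we allow a pair of parallel edges. Extend $Z$
to a connected spanning subgraph of $A$ with $|A|$ edges. The vectors of
these edges satisfy a non-trivial linear relation. No vertex lies on
exactly one edge with a non-zero coefficient, so the edges with non-zero
coefficients are precisely those of $Z$. Thus if the edges $E$ and $E'$ of
$Z$ meet at $a$ then $\delta^E_a$ and $\delta^{E'}_a$ are proportional,
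and so have the same centre $c_a$. By (ii), the facets in $Z$ have
equations of the form
\begin{equation}\label{eq:cycle}
x_a-c_a=\pm(x_b-c_b).
\end{equation}

Call $Z$ \emph{odd} if the product of the signs in these equations is
$-1$, or equivalently, if the equations are linearly independent. Suppose
that for each vertex $a$ of $Z$ the function $x_a-c_a$ is nowhere zero on
$U$, and let $\eta_a$ be its sign there. The facet with equation
\eqref{eq:cycle} contains a point with $x_a\ne c_a$, so the sign in this
equation is $\eta_a\eta_b$. Hence $Z$ is not odd.

It follows that an odd cycle has a vertex $b$ such that $U$ meets the
hyperplane $x_b=c_b$. Since $U$ meets no mixed hyperplane,
Lemma~\ref{Lemma:Centre} shows that $c_b\notin\Z$, and so
$c_b\in\frac12+\Z$.

\smallskip
\emph{Step 4: the contradiction.}
Let $P$ be any extreme point of $\overline U_A$. It lies on $|A|$ facets
with independent equations. In the spanning subgraph of $A$ that they
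form, every component has as many edges as vertices, and so contains a
cycle, which is odd by independence. On this cycle the equations
\eqref{eq:cycle} force $P_a=c_a$. So each component has a vertex $b$ with
$P_b\in\frac12+\Z$. Along any edge of the subgraph, the sum or the
difference of the two coordinates of $P$ is an integer. Therefore all
coordinates of $P$ lie in $\frac12+\Z$.

In particular an odd cycle exists. Take a vertex $b$ of it as at the end
of Step~3. The values of $x_b$ on $U$ form an open interval that contains
$c_b\in\frac12+\Z$, and whose finite endpoints lie in $\frac12+\Z$. This
interval contains both $c_b-\frac12$ and $c_b+\frac12$. So neither of the
hyperplanes $x_b=c_b\pm\frac12$ is mixed, contrary to
Lemma~\ref{Lemma:Centre}. This proves Proposition~\ref{Prop:Spin}, and
with it Theorem~\ref{Thm:Cover}.\hfill$\Box$

\subsection{Some open problems}
We end with three questions that our arguments do not settle.

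\begin{problem}
Can any $p-1$ rows of the decomposition matrix of $S_n$ in characteristic
$p$ be completed to a square submatrix that uses all the columns and is
unitriangular after reordering?
\end{problem}

\begin{problem}
Which pairs of Specht modules in characteristic $2$ have the same
composition factors when multiplicities are ignored?
\end{problem}

\begin{problem}
Theorem~\ref{Thm:Cover} says nothing about two characters with the same
label. When do they have the same set of modular constituents?
\end{problem}

\end{document}
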